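\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\def\Ind{\operatorname{Ind}}
\def\Hom{\operatorname{Hom}}
\def\Pf{\operatorname{Pf}}
\def\str{\operatorname{str}}
\def\ad{\operatorname{ad}}
\def\AA{\mathcal{A}}
\def\UU{\mathcal{U}}
\def\DD{\mathcal{D}}
\def\ZZ{\mathcal{Z}}
\def\BB{\mathcal{B}}
\def\a{\mathfrak{a}}
\def\c{\mathfrak{c}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\k{\mathfrak{k}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\s{\mathfrak{s}}
\def\u{\mathfrak{u}}
\def\z{\mathfrak{z}}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\psl{\mathfrak{psl}}
\def\osp{\mathfrak{osp}}
\def\psq{\mathfrak{psq}}
\def\spe{\mathfrak{spe}}
\def\ol{\overline}
\def\sub{\subseteq}
\def\ev{{\ol{0}}}
\def\od{{\ol{1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
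\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Ghost distributions on supersymmetric spaces: quasireductive superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the kernel and the image of the Harish-Chandra morphism on ghost distributions for every involution of every quasireductive Lie superalgebra. No invariant form and no Iwasawa decomposition are assumed. The morphism is injective if a certain Pfaffian is nonzero, and it vanishes identically otherwise. In the first case its image is given by an explicit factor, Weyl group invariance, and difference equations. The same theorem covers twisted ghost distributions, and shows that their image can depend on the twist, contrary to a conjecture of Sherman.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $\g$ be a quasireductive Lie superalgebra over an algebraically closed field $\Bbbk$ of characteristic zero. Thus $\g$ is finite-dimensional, $\g_\ev$ is reductive, and $\g_\od$ is a semisimple $\g_\ev$-module. Let $\theta$ be any involution of $\g$, with eigenspace decomposition $\g=\k\oplus\p$, and let $\a\sub\p_\ev$ be a Cartan subspace.

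Generalizing Gorelik's anticentre \cite{G1,G2}, Sherman \cite{Sh1} introduced ghost distributions, the invariants of $\k_\ev\oplus\p_\od$ on $\UU\g/\UU\g\k$, and raised the problem of computing their Harish-Chandra image. In \cite{Sh2} he proved that the Harish-Chandra morphism is injective on them under three hypotheses: $\g$ is basic classical, $\theta$ preserves the invariant form, and $(\g,\k)$ has an Iwasawa decomposition. He also computed the image in rank one and conjectured it for interlaced pairs. Reif, Sahi, Serganova and Sherman \cite{RSSS} have since described the image in every rank, under the same three hypotheses. We remove all three.

\subsection{The setting}
To include the twisted ghost distributions of \cite[\S7]{Sh2}, fix a semisimple automorphism $\sigma$ of $\g$ whose fixed space is exactly $\g_\ev$ and which satisfies $\theta\sigma\theta=\sigma^{-1}$. Let $\k'$ be the fixed subalgebra of $\theta\sigma$. The main example is the grading automorphism $\sigma=\delta$, for which $\k'=\k_\ev\oplus\p_\od$. The space of \emph{ghost distributions} is
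\[
\AA=\{\gamma\in\UU\g/\UU\g\k:\ x\gamma=-\str_{\k'}(\ad x)\,\gamma\ \text{ for all }x\in\k'\}.
\]
For the pairs of \cite{Sh2,RSSS} this supertrace is zero.

Let $\Delta\sub\a^*\setminus\{0\}$ be the set of restricted roots and $W$ the little Weyl group of $(\g_\ev,\k_\ev)$. A root $\beta$ is \emph{even} if $(\g_\beta)_\ev\neq0$ and \emph{odd} if $(\g_\beta)_\od\ne0$; it may be both. Each chamber $C$ of the root hyperplanes in $\Hom(\mathbb{Z}\Delta,\mathbb{R})$ gives a set of positive roots and a $\rho$-shifted Harish-Chandra morphism $HC_C:\AA\to S(\a)$, defined in Section \ref{sec HC}.

\subsection{Injectivity}
For $x,y\in(\g_\beta)_\od$ let $\omega_\beta(x,y)\in\a$ be the $\p$-component of $[\theta x,y]$. This is an alternating form with values in $\a$. Set
\[
P_\beta=\Pf(\omega_\beta)\in S(\a),\qquad P=\prod_{\beta>0}P_\beta ,
\]
where $P_\beta=0$ if $\dim(\g_\beta)_\od$ is odd. Up to a nonzero scalar, $P$ does not depend on $C$.

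\begin{thm}\label{thm A}
If $P\neq0$, then $HC_C:\AA\to S(\a)$ is injective. If $P=0$, then $HC_C=0$.
\end{thm}

\subsection{The image}
Assume $P\neq0$ and put $n_\beta=\frac12\dim(\g_\beta)_\od$. We sort the odd roots into three classes, and attach a polynomial $b_\beta$ to each.
\begin{itemize}
\item $\beta$ is \emph{isotropic} if $\beta\circ\omega_\beta=0$. Then $b_\beta=P_\beta$.
\item $\beta$ is \emph{regular} if $\beta$ or $2\beta$ is an even root and $\omega_\beta$ takes values in a line $\Bbbk h_\beta$ with $\beta(h_\beta)=1$. Then
\[
b_\beta=\prod_{j=1}^{n_\beta}(h_\beta-\kappa_\beta+n_\beta+1-2j),\qquad \kappa_\beta=\pm\tfrac12\dim(\g_\beta)_\ev ,
\]
with the sign $+$ if $[(\g_\beta)_\ev,(\g_{-\beta})_\od]\sub\k$ and the sign $-$ otherwise.
\item $\beta$ is \emph{singular} in the remaining cases. Then $b_\beta=1$.
\end{itemize}
Let $b_C$ be the product of the $b_\beta$ over the odd roots positive on $C$. For a singular root $\beta$, consider the following condition on $p\in S(\a)$:
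\begin{equation}\tag{$*_\beta$}
p(\lambda+r\beta)=\tau^r p(\lambda-r\beta)
\end{equation}
whenever the kernel of $\lambda\circ\omega_\beta$ contains a $2r$-dimensional subspace on which $\sigma$ acts by the scalar $\tau$. For $\sigma=\delta$ we always have $\tau=-1$.

\begin{thm}\label{thm B}
Suppose $P\neq0$. Then $HC_C$ is an isomorphism from $\AA$ onto $b_C\cdot Q$, where $Q$ consists of those $F\in S(\a)^W$ such that $b_{C'}F$ satisfies $(*_\beta)$ for every singular root $\beta$ and every chamber $C'$ having $\beta$ as a wall. It is enough to test one such chamber for each $\beta$.
\end{thm}

In particular, $HC_C(\AA)=b_C\,S(\a)^W$ when there are no singular roots.

\subsection{Examples}
In (i)--(iv) we take $\sigma=\delta$.
\begin{enumerate}
\item[(i)] For $(\gl(m|n),\gl(r|s)\times\gl(m-r|n-s))$ the image is $b_CS(\a)^W$. This includes the range $(m-2r)(n-2s)<0$, where there is no Iwasawa decomposition.
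\item[(ii)] For $(\gl(n|n),\mathfrak{pe}(n))$ the involution reverses the form. The morphism is still injective, with image $\prod_{i<j}(h_i+h_j)\,\Bbbk[h_1,\dots,h_n]^{S_n}$.
\item[(iii)] For $(\gl(n|n),\mathfrak{q}(n))$ and $(\mathfrak q(r+s),\mathfrak q(r)\times\mathfrak q(s))$ with $r,s>0$, the morphism is zero.
\item[(iv)] For $\g=\g(1|2)$ the image is $\prod(h_\beta\mp\frac12)S(\a)^W$, the product being over the positive short roots of $G_2$. The upper sign is for $\k=\mathfrak d(1|2;3)$, the lower for $\k=\osp(3|2)\times\fsl(2)$.
\item[(v)] For the special pairs of \cite[\S7]{Sh2}, write $\g=\g_{-1}\oplus\g_0\oplus\g_1$ and let $\sigma$ act on $\g_{\mp1}$ by $c^{\pm2}\neq1$. Then $\AA$ is the space $\AA_{G/K,c}$ of that paper, for $K$ connected. Its image consists of the $p\in S(\a)^W$ with
\[
p(\lambda+r\beta)=c^{2r}p(\lambda-r\beta)\quad\text{for }\beta\text{ a root of }\g_{-1},\ (\lambda,\beta)=0,\ 1\le r\le n_\beta .
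\]
For $(\osp(2|2),\osp(1|2))$ this is $\{p:p(1)=c^2p(-1)\}$. So the conjecture in \cite[\S7.1]{Sh2} that the image is independent of $c\neq\pm1$ is false.
\end{enumerate}

\subsection{Relation to earlier work}
Our leading term formula extends \cite[Cor.~3.3]{Sh2} and uses the same filtration. The plan of reducing to rank one, changing the positive system, and comparing leading terms is that of \cite{RSSS}. In their setting $b_C$ is the $\rho$-shift of their polynomial $T_\Sigma$, provided the positive regular roots are mutually orthogonal. (They are not in (iv), and there the two polynomials differ.)

The additional work here lies in the rank one pairs which do not occur in those papers, in the vanishing statement, and in the fact that the $P_\beta$ need not be coprime. We rely on the classification of simple Lie superalgebras and their involutions.

\subsection{Summary of sections}
Section 2 defines $HC_C$ and computes its leading term. Section 3 gives three reductions. Section 4 describes the structure of quasireductive pairs. Section 5 treats rank one and proves Theorem \ref{thm A}. Section 6 proves Theorem \ref{thm B}.

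\section{Recollections}

We write $\doteq$ for equality up to a nonzero scalar which does not depend on the ghost distribution involved. The highest degree part of a polynomial $p$ is denoted $\operatorname{top}(p)$.

\subsection{Integrals}
Let $\h$ be quasireductive and let $\chi_\h=-\str\circ\ad$. For a character $\psi$, write $M^\psi$ for the $\psi$-semi-invariants in a module $M$. For $\h_\ev$-modules $L$ there is a natural isomorphism $\Ind_{\h_\ev}^\h L\cong\operatorname{Coind}_{\h_\ev}^{\h}(\Lambda^{top}\h_\od\otimes L)$; see \cite{BF,G1}. Hence
\begin{equation}\label{eq semi}
(\Ind_{\h_\ev}^\h L)^\psi\cong L^{\psi-\chi_\h}.
\end{equation}
For $\psi=\chi_\h$ the inverse map is $z\mapsto v_\h\otimes z$, where $v_\h\in\UU\h$ has as leading term the product of a basis of $\h_\od$.

Let $M$ be an $\h$-module which is a sum of finite-dimensional simple $\h_\ev$-modules. Define $\int_\h:M\to M^{\chi_\h}$ as the projection to $M^{\h_\ev}$ followed by $v_\h$. It is natural in $M$.

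\begin{lemma}\label{lem int}
The map $\int_\h$ kills $\h M$. If $M$ is induced from $\h_\ev$, it gives a bijection $M/\h M\to M^{\chi_\h}$.
\end{lemma}
\begin{proof}
Clearly $\int_\h xy=0$ for even $x$. For odd $x$, naturality reduces us to $M=\Ind L$ and $y\in L$, with $L$ simple. Then $M^{\chi_\h}$ is zero or is spanned by $v_\h\otimes y$, whose parity is opposite to that of $\int_\h xy$. The second claim follows from \eqref{eq semi}.
\end{proof}

\subsection{Ghost distributions}
Put $\DD=\UU\g/\UU\g\k$, $\DD_0=\UU\g_\ev/\UU\g_\ev\k_\ev$, $\ZZ_0=\DD_0^{\k_\ev}$ and $v=v_{\k'}$. As $\sigma$ fixes no odd vector, the involutions $\theta$ and $\theta\sigma$ agree on no nonzero odd vector, so $\g_\od=\k_\od\oplus\k'_\od$. As in \cite{Sh1}, the PBW theorem gives $\DD=\Ind_{\k_\ev}^{\k'}\DD_0$. Hence $z\mapsto vz$ is a bijection $\ZZ_0\to\AA$. By Chevalley's restriction theorem $\operatorname{gr}\ZZ_0=S(\p_\ev)^{\k_\ev}\cong S(\a)^W$. We write $\ol z\in S(\a)^W$ for the symbol of $z$.

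\subsection{Harish-Chandra morphism}\label{sec HC}
Let $\c$ be the centralizer of $\a$, and set $\m=\c\cap\k$ and $\m'=\c\cap\k'$. For a chamber $C$ let $\n$ be the sum of the positive root spaces, and $\rho=\frac12\str_\n|_\a$. Then $\g=\n\oplus\a\oplus\m'_\od\oplus\k$.

A point $\varphi$ of the closure of $C$ defines a \emph{Levi subalgebra} $\l=\c\oplus\bigoplus_{\varphi(\beta)=0}\g_\beta$, which normalizes $\u=\bigoplus_{\varphi(\beta)>0}\g_\beta$. The subalgebra $\l$ is quasireductive and stable under $\theta$ and $\sigma$. By PBW, $\DD/\u\DD$ is the module $\DD_\l$ attached to $\l$.

The image $\gamma_\l$ of $\gamma\in\AA$ lies in $\AA_\l$. Indeed, on $\k\cap\l_\ev$ the difference $\chi_{\k'}-\chi_{\k'\cap\l}$ is the trace on $\u_\od$, which extends to a character of $\l_\ev$. If the difference is zero we are done. If not, it is nonzero on the intersection of $\k$ with the centre of $\l_\ev$. This intersection acts trivially on $(\DD_\l)_0$, so $\gamma_\l=0$ by \eqref{eq semi}.

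In particular $\gamma_\c=fv_{\m'}$ for a unique $f\in S(\a)$, and we define
\[
HC_C(\gamma)(\lambda)=f(\rho-\lambda).
\]
In the setting of \cite{Sh2}, the polynomial considered there is $\lambda\mapsto HC_C(\gamma)(\lambda+\rho)$. By construction,
\begin{equation}\label{eq levi}
HC_C(\gamma)(\lambda)=HC_C^{\l}(\gamma_\l)(\lambda-\rho_\u),\qquad\rho_\u=\tfrac12\str_\u|_\a .
\end{equation}
The weight $\rho_\u$ vanishes on $\a\cap[\l,\l]$. So the shift by $\rho_\u$ does not affect the forms $\omega_\beta$, the polynomials $b_\beta$ or the reflections attached to $\l$, and we will ignore it.

Each $w\in W$ is induced by an automorphism of $\g$ in the connected group generated by $\k\cap[\g_\ev,\g_\ev]$. This automorphism fixes $\ZZ_0$ and rescales $v$ and $v_{\m'}$. Hence
\begin{equation}\label{eq W}
HC_{wC}(\gamma)(w\lambda)\doteq HC_C(\gamma)(\lambda).
\end{equation}

\begin{prop}\label{prop top}
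If $P\neq0$, then $\operatorname{top}HC_C(vz)$ is a nonzero multiple of $P\,\ol z$ for all nonzero $z\in\ZZ_0$. In particular $HC_C$ is injective.
\end{prop}
\begin{proof}
Filter $\UU\g$ by giving $\g_\ev$ degree $1$ and $\g_\od$ degree $\frac12$. In the associated graded algebra $\g_\ev$ is central and the bracket on $\g_\od$ is unchanged. By PBW we may compute the top part of $(vz)_\c$ in this algebra, modulo $\n$ on the left and $\k$ on the right. There $\n_\ev+\k_\ev$ acts by zero, $z$ becomes $\ol z$, and $v$ becomes the product of a basis of $\k'_\od$.

Since $\sigma$ fixes $\g_\ev$, it is self-adjoint for $\omega_\beta$. Let $E$ run over its eigenspaces in $(\g_\beta)_\od$, for $\beta>0$. The spaces $E+\theta E$ and $\c_\od$ then anticommute with one another, so we may treat them separately. The space $\c_\od$ contributes the symbol of $v_{\m'}$. If $E$ has eigenvalue $\tau$ and basis $u_i$, then $\k'\cap(E+\theta E)$ has basis
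\[
u_i+\tau\theta u_i=\tau y_i+(1-\tau)u_i,\qquad y_i=u_i+\theta u_i\in\k .
\]
The $u_i$ anticommute, as do the $y_i$, and $[y_i,u_j]=\omega_\beta(u_i,u_j)$. Moving each $u_i$ to the left and each $y_i$ to the right leaves $\Pf(\tau(1-\tau)\omega_\beta|_E)$. As $\tau\ne0,1$, the result follows.
\end{proof}

\section{Tools for Computing $HC(\AA)$}

Write $\z$ for the even part of the centre of $\g$.

\subsection{Central quotients}
If we divide $\g$ by a $\theta$-stable subspace of $\z$, then $\AA=v\ZZ_0$ maps onto the corresponding space for the quotient. The polynomial $HC_C(\gamma)$ is replaced by its restriction to a subspace of $\a^*$. In particular, dividing by $\z\cap\k$ changes nothing.

\subsection{Reduction of the pair}
Let $\g^\circ$ be the subalgebra generated by $\a$ and the root spaces. It is a quasireductive ideal, stable under $\theta$ and $\sigma$, with the same $\Delta$, $W$, $\omega_\beta$ and $b_\beta$. Call $\g$ \emph{reduced} if $\g=\g^\circ$. In that case $\g_\od=[\g_\ev,\g_\od]$, and any ideal centralized by $\a$ is central.

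\begin{lemma}\label{lem red}
There is a linear map $T:\AA\to\AA_{\g^\circ}$ with $HC_C(T\gamma)\doteq HC_C(\gamma)$ for all $C$.
\end{lemma}
\begin{proof}
Let $q_1,\dots,q_r$ be a basis of a complement to $\g^\circ\cap\m'_\od$ in $\m'_\od$. By PBW, $\DD=\bigoplus_Jq_J\DD_{\g^\circ}$, where $q_J$ runs over the ordered monomials. Since $\g^\circ$ is an ideal, the terms with $|J|<r$ form a $\g^\circ$-submodule. The quotient is $\DD_{\g^\circ}$ up to parity; let $T$ be the quotient map.

The character $\chi_{\k'}$ restricts to the corresponding character of the ideal $\k'\cap\g^\circ$, so $T(\AA)\sub\AA_{\g^\circ}$. On $\DD/\n\DD$ the map $T$ induces the analogous map for $\c$. That map is $S(\a)$-linear, and by leading terms it sends $v_{\m'}$ to a nonzero multiple of $v_{\m'\cap\g^\circ}$.
\end{proof}

\subsection{Clifford ideals}

\begin{lemma}\label{lem cliff}
Let $\g_\od=V\oplus V'$ be stable under $\g_\ev$, $\theta$ and $\sigma$, with $[V,V]\sub\z$ and $[V,V']=0$. Assume that $\a$ centralizes no nonzero $\g_\ev$-submodule of $V$. Then $HC_C(\AA)\sub P_VS(\a)$, where $P_V=\prod_{\beta>0}\Pf(\omega_\beta|_{V\cap\g_\beta})$.
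\end{lemma}
\begin{proof}
We may assume $\z\sub\a$. Let $\BB$ be the space of symmetric forms on $V$ which are invariant under $\g_\ev$ and $\sigma$ and negated by $\theta$. Form $\tilde\g=\g\oplus\BB^*$, with $\BB^*$ central and negated by $\theta$, and with the bracket on $V$ replaced by the tautological map $S^2V\to\BB^*$. Then $\g$ is a central quotient of $\tilde\g$. For $z\in\ZZ_0$, the Harish-Chandra image of $vz$ for $\tilde\g$ is a polynomial $f(\lambda,B)$ on $\a^*\times\BB$. We recover $HC_C(vz)(\lambda)$ by substituting $B=\lambda([-,-])$.

Let $\phi\in GL(V)$ commute with $\g_\ev$, $\theta$ and $\sigma$. It extends to an automorphism of $\tilde\g$, which multiplies $v$ by $\det\phi|_{V\cap\k'}$ and $v_{\m'}$ by $\det\phi|_{V\cap\m'}$. Therefore
\[
f(\lambda,\phi^*B)=\det(\phi|_{V\cap\n})\,f(\lambda,B).
\]
The polynomial $P_V(B)$ obeys the same rule.

Any two nondegenerate forms in $\BB$ differ by such a $\phi$: write $B'=B(S-,-)$ and take a square root of $S$ which is a polynomial in $S$. So if $\BB$ contains a nondegenerate form, then $f=P_V(B)f_0(\lambda)$ by density. Otherwise each $B$ has a nonzero radical, which meets $\n$ by our assumption. Letting $\phi$ be a scalar on the radical and the identity on an invariant complement, we get $f=0$.
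\end{proof}

\section{Structure of Quasireductive Pairs}

\subsection{Simple superalgebras}
We use the following facts from \cite{K,Se2,IK}. A simple quasireductive Lie superalgebra with nonzero odd part is $\psq(n)$ or $\spe(n)$ with $n\ge3$, or else it is basic. In the basic case it has a nondegenerate even form invariant under all derivations.

The outer derivations are: an odd line for $\psq(n)$; the grading derivation for $\spe(n)$ and for $\psl(n|n)$, $n\geq3$; a copy of $\fsl(2)$ for $\psl(2|2)$; and zero otherwise. The automorphisms trivial on the even part form the group $SL_2$ for $\psl(2|2)$, and $\{\pm1\}$ or $\Bbbk^\times$ otherwise. Among the basic superalgebras only $\psl(n|n)$ has nontrivial central extensions, and for $n\ge3$ the universal one is $\fsl(n|n)$.

The universal central extension of $\psl(2|2)$ has odd part $\Bbbk^2\otimes\Bbbk^2\otimes\Bbbk^2$. Its even part consists of three copies of $S^2\Bbbk^2$, the last one central, and
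\begin{equation}\label{eq psl22}
[x\otimes y\otimes w,\,x'\otimes y'\otimes w']=xx'\langle y,y'\rangle\langle w,w'\rangle-\langle x,x'\rangle yy'\langle w,w'\rangle+\langle x,x'\rangle\langle y,y'\rangle ww'.
\end{equation}
The outer $SL_2$ acts on the third tensor factor and on the centre.

\subsection{Components}
The next statement is a form of the structure theory in \cite{E,Se3}. We include a proof.

\begin{prop}\label{prop str}
Let $\g$ be reduced. Assume that all roots are proportional, or that every $\dim(\g_\beta)_\od$ is even. Then $\g_\od=V\oplus\bigoplus_i(\s_i)_\od$, where the $\s_i$ are commuting perfect ideals, each $\ol\s_i=\s_i/(\s_i\cap\z)$ is simple with nonzero odd part, and $V$ satisfies the hypotheses of Lemma \ref{lem cliff} and commutes with every $\s_i$.
\end{prop}
\begin{proof}
Work in $\ol\g=\g/\z$, which has no even centre. Let $\ol\s_i$ be its simple ideals with nonzero odd part. Since $\g_\od=[\g_\ev,\g_\od]$, odd elements act on them by inner derivations. So $\g_\od=V\oplus\bigoplus(\ol\s_i)_\od$, where $V$ is their centralizer in $\g_\od$.

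Suppose $[V,V]\ne0$ in $\ol\g$. Let $J$ be minimal among the ideals with $0\neq J_\ev\sub[V,V]$. Then $J_\od=[J_\ev,\g_\od]$ has no $J_\ev$-invariants. A purely odd ideal commutes with $\g_\od$, hence with $J_\ev$, so $J$ is a minimal ideal. If $J_\od$ were zero, $J$ would commute with $\g_\od$, hence be abelian, hence be central. So $J_\od\neq0$ and $J$ is not abelian.

By \cite{Ch}, a nonabelian minimal ideal has the form $S\otimes\Lambda(r)$ with $S$ simple. Our $J$ has reductive even part and is none of the $\ol\s_i$. Thus $J=S\oplus S\xi$, with $S$ a simple Lie algebra and $\xi$ an odd variable.

By minimality the map $\g\to\operatorname{Der}(J)/J=\langle\xi\partial_\xi,\partial_\xi\rangle$ is nonzero. As $\g$ is reduced, it is nonzero on $\a$. So the character $\psi$ by which $\g_\ev$ acts on $\xi$ is nonzero on $\a$, and this forces $\theta J\neq J$. The odd vectors of nonzero weight for $\a\cap(S+\theta S)$ all lie in $J+\theta J$. Hence, for a root $\alpha$ of $S$, the root $\alpha+\psi$ has odd multiplicity one and is not proportional to $\alpha$. This contradicts the hypothesis.

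So $[V,V]\sub\z$. Let $\s_i$ be the derived algebra of the preimage of $\ol\s_i$. It is perfect, so it commutes with whatever it commutes with modulo $\z$. Finally, a submodule of $V$ centralized by $\a$ spans with $\z$ a central ideal, and so vanishes because $\g_\od=[\g_\ev,\g_\od]$.
\end{proof}

We call $\s=\s_i+\theta\s_i$ a \emph{component}, and write $\ol\s$ for its image in $\ol\g$. It is $\sigma$-stable, with Cartan subspace $\a\cap\s$.

This subspace acts nontrivially on $\s$. Otherwise $\ol\s$ is simple, and both $\theta$ and $\a$ act trivially on $\ol\s_\ev$. Involutions are central in $\{\pm1\}$, $\Bbbk^\times$ and $SL_2$, so $\theta$ commutes with the action of $\a$ on $\ol\s$. As $\theta$ negates $\a$, that action is zero. This is impossible when $\g$ is reduced.

\subsection{List of rank one pairs}\label{sec list}
Say that $\g$ has \emph{rank one} if $\mathbb{Q}\Delta$ is a line. Suppose $\g$ is reduced of rank one, with $\z\sub\a$. If there is no component, we are in the case
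\begin{itemize}
\item[(C)] $\g_\od=V$. All odd roots are isotropic.
\end{itemize}
If $\s$ is a component, all root spaces lie in $\s$. So $\g$ is the direct sum of $\s$ and a central subspace of $\a$, and $(\ol\s_\ev,\theta)$ has rank one. Serganova's classification of involutions \cite{Se1} leaves the following possibilities for $\ol\s$.
\begin{itemize}
\item[(S)] $(\osp(2|2n),\osp(1|2n))$. The roots $\pm\beta$ are singular, and $P_\beta\doteq h^n$ with $\beta(h)=1$.
\item[(R)] The diagonal pair of $\osp(1|2)$; or one of
\begin{gather*}
(\osp(m|2n),\osp(m-1|2n)),\ m\ge3,\\
(\gl(m|n),\gl(m-1|n)\times\gl(1)),\ m\geq2,\ (m,n)\neq(2,2),\\
(\osp(m|2n),\osp(m|2n-2)\times\mathfrak{sp}(2)),\ n\geq2,
\end{gather*}
with $\gl(m|n)$ standing for its simple subquotient; or a pair obtained from these by replacing $\theta$ with $\delta\theta$. The odd roots $\pm\beta$ are regular.
\item[(X)] $\psl(2|2)$ with $\theta=I\otimes1\otimes I$, where $I\in SL_2$ and $I^2=-1$. The odd roots are $\pm\beta$ and the even ones are $\pm2\beta$. By \eqref{eq psl22}, $P_\beta\doteq h^2-t_+t_-$. Here $h$ is the coroot of $2\beta$, and $t_\pm$ are the squares of the eigenvectors of $I$, suitably scaled; they span the centre of $\s$. The root $\beta$ is regular if $t_+=t_-=0$, and singular otherwise.
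\item[(Y)] $(\psl(2|2),\spe(2))$, where $\theta$ exchanges the first two tensor factors and is $\operatorname{diag}(1,-1)$ on the third. The roots $\pm\alpha$ have multiplicity $(2|2)$ and are isotropic. By \eqref{eq psl22}, $P_\alpha\doteq t$, where $t$ spans the centre of $\s$ and may be zero.
\item[(Q)] $\psq(n)$ or $\spe(n)$, with even pair $(\fsl(n),\gl(n-1))$. Here $\dim\n_\od=2n-3$.
\end{itemize}

\subsection{Common factors}

\begin{lemma}\label{lem comp}
Let $\g$ be reduced with $P\neq0$, and let $\s$ be a component. Every root occurring in $\s$ is nonzero on $\a\cap\s$, so its root space lies in $\s$. Moreover one of the following holds.
\begin{enumerate}
\item[(a)] $\ol\s$ has a $\theta$-invariant nondegenerate even invariant form. For its odd roots, $P_\beta\doteq H_\beta^{n_\beta}$ modulo $(\z\cap\a)S(\a)$, where $H_\beta\in\ol\s$ is dual to $\beta|_{\a\cap\s}$.
\item[(b)] The pair $\ol\s$ is the diagonal pair of $\psq(n)$ or is $(\psl(n|n),\spe(n))$. Its odd roots $\epsilon_i-\epsilon_j$ are isotropic, with Pfaffians $h_i+h_j$.
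\end{enumerate}
In particular, for an odd root $\beta$ of $\s$, the polynomial $P_\beta$ can have a nonconstant factor in $S(\z\cap\a)$ only if $\s$ has type \textup{(Y)}.
\end{lemma}
\begin{proof}
By \cite{Se1}, the pairs without a form as in (a) are those in (b), the diagonal pair of $\spe(n)$, the pairs with $\ol\s=\psq(n)$ or $\spe(n)$, and $(\psl(n|n),\psq(n))$ for $n\geq3$. All but those in (b) have a root $2\epsilon_1$ of odd multiplicity one, and are excluded by $P\ne0$. So is type (Y) when $\a$ induces an outer derivation, because $(\g_\alpha)_\od$ then splits into two lines.

In the remaining cases $\a$ acts on $\ol\s$ through $\a\cap\s$, except possibly for the diagonal pair of $\psl(n|n)$ and for $(\psl(2n|2n),\osp(2n|2n))$. In these two, $\a\cap\s$ centralizes no odd vector. This gives the first claim.

In case (a), invariance of the form gives $\omega_\beta(x,y)\equiv-(\theta x,y)H_\beta$ modulo $\z$. In case (b), bracket the odd matrix units in positions $(i,j)$ and $(j,i)$. The element $h_i+h_j$ is central only for $n=2$.
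\end{proof}

\begin{lemma}\label{lem coprime}
Let $P\ne0$ and let $\beta$ be a non-isotropic odd root. Suppose that $P_\beta$ and $P_{\beta'}$ have a common factor, with $\beta'\neq\pm\beta$. Then $\beta'$ is unique up to sign, both roots are singular, and $P_\beta\doteq P_{\beta'}\doteq\alpha^\vee$ for an even root $\alpha$.
\end{lemma}
\begin{proof}
We may assume $\g$ reduced. Then $\beta$ occurs in a component $\s$ of type (a), and $P_\beta(\beta)\neq0$. The common factor is homogeneous and nonzero at $\beta$, so it does not lie in $S(\ker\beta)$. The Pfaffians coming from $V$ and from the other components do lie there. Hence $\beta'$ occurs in $\s$. By (a), the restrictions of $\beta$ and $\beta'$ to $\a\cap\s$ are proportional, and rationally so, being weights of an algebraic torus.

Apply Section \ref{sec list} to the rank one Levi subalgebra of $\s$ attached to this line. Its component $\s'$ has type (S), (R) or (X), so after a change of sign $\beta'=\beta$ on $\a\cap\s$. An element of $\a$ separating $\beta$ from $\beta'$ induces an outer derivation of $\ol\s'$ negated by $\theta$. Only type (X) has one.

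In that type the four-dimensional odd root space splits into two planes, of weights $\beta$ and $\beta'$, and the even roots are $\pm\alpha$ with $\alpha=\beta+\beta'$. So $\beta'$ is unique and both roots are singular. The linear polynomials $P_\beta$ and $P_{\beta'}$ are proportional, and are exchanged up to scalar by the reflection in $\alpha$. Since $\alpha(P_\beta)\ne0$, they are multiples of $\alpha^\vee$.
\end{proof}

\section{Rank 1 Computations}

\begin{thm}\label{thm rank1}
Let $\g$ have rank one, with chambers $\pm$. If $P=0$, then $HC_\pm=0$. If $P\neq0$, then for each $\gamma\in\AA$ there is $F\in S(\a)^W$ with $HC_\pm(\gamma)\doteq b_\pm F$, and $F$ satisfies $(*_\beta)$ if $\beta$ is a singular root.
\end{thm}

We first record what this implies in higher rank, since we will use it in cases (X) and (Y).

\begin{lemma}\label{lem wall}
Suppose Theorem \ref{thm rank1} holds for every rank one Levi subalgebra of $\g$.
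\begin{enumerate}
\item[(i)] If $P=0$, then $HC_C=0$ for all $C$.
\item[(ii)] If $P\neq0$, the rational function $F_\gamma=HC_C(\gamma)/b_C$ is independent of $C$ up to a scalar. If $\beta$ is a wall of $C$, then $HC_C(\gamma)$ is divisible by the part of $b_C$ coming from $\mathbb{Q}\beta$, and it satisfies $(*_\beta)$ when $\beta$ is singular.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ and $C'$ be adjacent, and let $\l$ be the Levi subalgebra of their common wall. Part (ii) follows from \eqref{eq levi}, because $b_C/b_{C'}$ is the ratio $b_+/b_-$ for $\l$.

The two maps $HC^\l_\pm$ are both injective or both zero. So $HC_C$ and $HC_{C'}$ have the same kernel, which is therefore the same for all chambers. If $P_\beta=0$, then $HC_C=0$ for a chamber with wall $\beta$. This gives (i).
\end{proof}

\textbf{Theorem \ref{thm A} follows} from Theorem \ref{thm rank1}, Lemma \ref{lem wall}(i) and Proposition \ref{prop top}.

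To prove Theorem \ref{thm rank1}, we may assume by Section 3 that $\g$ is as in Section \ref{sec list}. Outside case (C) we may take $\g=\s$, since a central direct summand only extends scalars. If there is an even root, then by \eqref{eq W} it is enough to treat $HC_+$.

Case (Q) is immediate. There $P=0$, and $v$ and $v_{\m'}$ have opposite parities, so $HC_\pm=0$.

\subsection{Case (C)}
If $P=0$, apply Lemma \ref{lem cliff}. Let $P\neq0$, so that $b_\pm\doteq P$. Here $v$ is the product of a basis of $\k'_\od$, and the computation in Proposition \ref{prop top} is exact for $z=1$. Thus $HC_\pm(v)\doteq P$, and $F_\pm=HC_\pm(\gamma)/HC_\pm(v)$ is a polynomial by Lemma \ref{lem cliff}.

Write $\a=\Bbbk h\oplus\z$. If there is no even root, let $\Omega=h$. Otherwise take $h\in[\g_\ev,\g_\ev]$ and let $\Omega$ be the Casimir element of $[\g_\ev,\g_\ev]$. Specialize $\z$ at a generic character. Then $V$ generates a nondegenerate Clifford algebra $\operatorname{Cl}(V)$, and $\ZZ_0$ becomes $\Bbbk[\Omega]$.

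For $x\in\g_\ev$ let $\nu(x)\in\Lambda^2V\sub\operatorname{Cl}(V)$ be the element acting on $V$ as $x$ does. The map $x\mapsto\tilde x=x-\nu(x)$ is a homomorphism whose image commutes with $V$. It therefore takes $\Omega$ to a central element $\tilde\Omega$. Filtering by the degree in $\g_\ev$ alone, $\tilde\Omega^kv$ and $v\Omega^k$ have the same symbol. So the elements $\tilde\Omega^kv$ span the specialization of $\AA$.

For $x\in\n_\ev$ we have $\tilde x\DD\sub\n\DD$. On $\DD/\n\DD$ the element $\tilde h$ acts by $h+\frac12\operatorname{tr}_{\n_\od}h$. For $x\in\m_\ev$ the element $\tilde x$ acts there by a constant, since it commutes with $\a+\c_\od$ and $x$ preserves the Lagrangians $\m_\od$ and $\m'_\od$. It follows that $\tilde\Omega$ multiplies both $HC_\pm$ by $-h$ in the first case, and multiplies $HC_+$ by a polynomial in $h^2$ in the second. So $F_+=F_-$ in the first case, and $F_+$ is even in $h$ in the second.

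\subsection{Case (S)}\label{sec S}
Here $\DD_0=\ZZ_0=\Bbbk[h]$ and $\rho=-n\beta$. Let $\sigma$ act on $\n=\g_\beta$ by $\tau$, and let $u_i$ be a basis of $\n$. Modulo $\UU\g\k_\ev$, the Casimir element of $\g$ is
\[
\Omega=h^2+2nh+Y=h^2-2nh+\theta Y,\qquad Y=\sum a_{ij}u_i\,\theta u_j .
\]
Let $x$ be a formal variable and $q=\tau e^{2x}$. In $\DD[[x]]$ we have $(\theta u_j)e^{xh}=-e^{2x}u_je^{xh}$. Since $u_i+\tau\theta u_i\in\k'$, this gives $Ye^{xh}\equiv q\,(\theta Y)e^{xh}$ modulo $\k'\DD$. Using $\theta Y-Y=4nh$, we find
\[
\Omega e^{xh}\equiv Le^{xh}\pmod{\k'\DD},\qquad L=\partial_x^2+2n\,\frac{1+q}{1-q}\,\partial_x .
\]
Put $\Phi_s(x)=HC_+(ve^{xh})(s\beta)$. Applying $\int_{\k'}$ and Lemma \ref{lem int}, we get $L\Phi_s=(s^2-n^2)\Phi_s$.

Next, $ve^{xh}=e^{xh}(e^{-x\ad h}v)$, and $v$ is even of filtration degree $n$. Hence $\Phi_s=e^{-(n+s)x}\sum_kc_k(s)q^k$, a finite sum in which the $c_k$ are polynomials of degree at most $n$. The differential equation becomes
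\[
k(k-s)\,c_k=(n+1-k)(n+1-k+s)\,c_{k-1}.
\]
So $c_k=0$ unless $0\le k\le n$, and up to a common rational factor
\[
c_k(s)=(-1)^k\binom nk\prod_{i=k+1}^n(s-i)\prod_{i=n-k+1}^n(s+i).
\]
The factor is a nonzero constant, because these $c_0$ and $c_n$ are coprime of degree $n$. (Thus $\Phi_s$ is a rank one Baker--Akhiezer function; compare \cite{CV}.)

For the opposite chamber we replace $(x,s,q)$ by $(-x,-s,q^{-1})$. Since $c_k(-s)=c_{n-k}(s)$, we obtain $HC_-\doteq HC_+$.

Let $1\le r\le n$. Then $c_k(r)=0$ for $k<r$, and $c_r(r)=c_0(-r)=(-1)^n(n+r)!/r!$. The recursion now gives $c_{k+r}(r)=c_k(-r)$ for all $k$. So $\Phi_r=\tau^r\Phi_{-r}$, which is $(*_\beta)$.

\subsection{Case (R)}
For these pairs $\theta\sigma\theta=\sigma^{-1}$ forces $\sigma^2=1$, so $\sigma=\delta$. For the diagonal pair of $\osp(1|2)$ the image is $h_\beta\Bbbk[h_\beta^2]$, by \cite{G1} and \cite[Thm.~9.1(i)]{Sh2}. We treat the other six families together. For the three with an Iwasawa decomposition this recovers \cite[Thm.~9.1]{Sh2}. We may work with $\gl(m|n)$ in place of its simple subquotient, as $\DD$ and $\AA$ do not change.

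Write $h=h_\beta$, and from now on $n=n_\beta$. Since $\c_\od$ lies in $\m$ or in $\m'$, the vector $v_{\m'}\in\DD_\c$ is killed by $\m_\ev+\c_\od$. So the Casimir element of $\g$ multiplies $HC_+$ by $h^2-\rho(h)^2$. Comparing degrees with Proposition \ref{prop top} gives $HC_+(\AA)=HC_+(v)\Bbbk[h^2]$. It remains to show $HC_+(v)\doteq b_\beta$.

\emph{A model.} Let $\mathbb D$ be $\Bbbk$, $\Bbbk\times\Bbbk$ or $M_2(\Bbbk)$ respectively, with its standard involution. Then $\g$ is the centralizer of $\mathbb D$ in $\osp(E)$, for an orthogonal sum of Hermitian $\mathbb D$-modules $E=E'\oplus E''\oplus E_\od$. Here $\dim E_\od=2n$. The modules $E'$ and $E''$ are even and free, of dimensions $d'$ and $d''$ over $\Bbbk$, and one of them has rank one. The subalgebra $\k$ is the stabilizer of $E'$, and $\k'$ is the stabilizer of $E''$.

The element $h$ exchanges vectors $e'\in E'$ and $e''\in E''$ of norms $1$ and $-1$, and kills the orthogonal complement of their $\mathbb D$-span. We have $\dim(\g_\beta)_\ev=|d'-d''|$ and $\dim\g_{2\beta}=\dim\mathbb D-1$. Also $\c_\od\sub\k$ if $E'$ has rank one, and $\c_\od\sub\p$ if $E''$ has rank one. Hence
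\[
\kappa_\beta=\tfrac12(d''-d'),\qquad\rho(h)=\tfrac12(d'+d'')-n-1 .
\]

\emph{A functional.} Let $f_x$ be the functional on $\DD$ obtained by projecting to $\DD_\c/\m'\DD_\c=\Bbbk[h]$ and setting $h=-x$. It is the unique functional with $f_x(1)=1$ which vanishes on $(\n+\m_\ev+\c_\od)\DD$ and on $(h+x)\DD$. Put $B(x)=HC_+(v)(x\beta+\rho)$.

By PBW and symmetrization, $M=\UU\k'\cdot1\sub\DD$ is an induced $\m'$-module. So $v=\int_{\m'}w$ for some $w\in M$. Naturality and Lemma \ref{lem int} give $B(x)=f_x(w)$. The Casimir element $\Omega'$ of $\k'$ kills $v$, so the same lemma gives $\Omega'w\in\m'M$. Hence $f_x(\Omega'w)=0$.

\emph{A recursion.} Let $y$ and $y_1$ be the quadratic functions on $E$ given by the norms of the components in $E'$ and $E_\od$, and let $e=e'+e''$. The function $y$ is invariant under $\k$ and under the norm one group of $\mathbb D$. The vector $e$ is fixed by $h$ and killed by $\n+\c_\od$, and $\m_\ev$ moves it along the orbit of that group. By uniqueness, $f_{2k}(u)=(u\cdot y^k)(e)$ for $u\in\UU\g$.

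The space $\k'_\od$ consists of the operators $\phi-\phi^*$ with $\phi\in\Hom_{\mathbb D}(E',E_\od)$. Such an operator takes $y$ to the function $(a,\xi)\mapsto\pm2(\phi a,\xi)$ on $E'\oplus E_\od$. Summing over dual bases $X_i,X^i$ of $\k'_\od$ gives, for a suitable scaling of the form,
\[
\sum X_iX^iy=2(d'y_1+2ny),\qquad\sum(X_iy)(X^iy)=4yy_1 .
\]
These are the usual formulas for the Laplacian on a sphere, with $\dim E_\od$ replaced by the superdimension $-2n$. The function $y+y_1$ is $\k'$-invariant and equals $1$ at $e$, so on $M$ we may put $y_1=1-y$. Then
\[
\Omega'y^k=2k\big((2k+d'-2)y^{k-1}-(2k+d'-2-2n)y^k\big).
\]
Therefore $(x+d'-2)B(x-2)=(x+d'-2-2n)B(x)$ for all even $x>0$, and so identically. It follows that $B(x)\doteq\prod_{j=1}^n(x+d'-2j)$. Substituting $x=h-\rho(h)$ gives $b_\beta$.

\subsection{Case (X)}
We claim that $p=HC_+(\gamma)$ is even in $h$ and satisfies $(*_\beta)$, whether or not $\beta$ is singular. This suffices. Indeed, in the regular case it gives $p(\beta)=\tau p(-\beta)=\tau p(\beta)$, so $p$ is divisible by $b_\beta=h^2-1$. The equation with $r=2$ arises only when $\lambda(h)=0$, and then it follows from evenness. So we need only consider $r=1$.

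First let $\g=\fsl(2|2)$, with a grading derivation $d$ which is negated by $\theta$ and commutes with $\sigma$. Adjoining $d$ to $\a$ gives the pair $(\gl(2|2),\osp(2|2))$. It has the same $\k$ and $\k'$, so $\gamma$ remains a ghost distribution with the same image. The root $\beta$ splits into two roots $\beta_1,\beta_2$, with $P_\beta\doteq P_{\beta_1}P_{\beta_2}$. Their Levi subalgebras have type (S), and the only other rank one Levi subalgebra is purely even. By Lemma \ref{lem wall}, $p$ is independent of the chamber up to scalar and satisfies $(*_{\beta_1})$ and $(*_{\beta_2})$. It is even by \eqref{eq levi} for the even Levi subalgebra. This proves the claim for $\fsl(2|2)$.

If $\sigma\neq\delta$, then $\sigma$ is a noncentral semisimple element of the outer $SL_2$, inverted by $\theta$. Let $d$ span the Lie algebra of its torus. As $\sigma$ fixes the centre of $\g$, the algebra $\g$ is a central quotient of the $\fsl(2|2)$ just treated.

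If $\sigma=\delta$, we may pass to the extension in which $t_+$ and $t_-$ are independent. When $\lambda(t_+)\lambda(t_-)\neq0$, the quotient by the kernel of $\lambda|_\z$ is again $\fsl(2|2)$ as above. Such $\lambda$ are dense in $\a^*$ and in the irreducible quadric $P_\beta=0$, so the claim follows.

\subsection{Case (Y)}
Let $h$ be the coroot of $\alpha$. Suppose first that $t=0$. Choose a semisimple $d\neq0$ in the outer $\fsl(2)$ which is negated by $\theta$ and commutes with $\sigma$, and adjoin it to $\a$. Let $\pm\eta$ be its weights on $\Bbbk^2$. The new pair has even roots $\pm\alpha$, odd roots $\pm\alpha\pm\eta$ of multiplicity one, and odd roots $\pm\eta$ with $P_\eta\doteq h$.

All its rank one Levi subalgebras have type (C), so its Harish-Chandra morphisms vanish by Lemma \ref{lem wall}(i). For the Levi subalgebra $\l=\c+\Bbbk d$ of $\eta$ they are injective. By \eqref{eq levi}, $\gamma_\l=0$ for every $\gamma\in\AA$. Hence $HC_\pm=0$.

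Now let $t\neq0$. Then $\sigma$ fixes $t$, so it commutes with $\theta$ and equals $\delta$. By the previous case, $t$ divides $HC_+(\gamma)$. It remains to prove evenness in $h$.

We may pass to $(\gl(2|2),\mathfrak{pe}(2))$ without changing $\DD$. Then $\c=\gl(1|1)^2$, and $\DD_\c$ is generated by a highest weight vector of weight $\nu_1(\epsilon_1+\delta_1)+\nu_2(\epsilon_2+\delta_2)$. Here $\nu_1+\nu_2\doteq t$ and $\nu_1-\nu_2\doteq h$. The central element of $\UU\gl(2|2)$ given by the cubic supersymmetric power sum acts on $\DD_\c$ by
\[
\sum_{i=1,2}\big((\nu_i+\tfrac12)^3+(\nu_i-\tfrac12)^3\big)\in\Bbbk^\times\,th^2+\Bbbk[t].
\]
So the $\Bbbk(t)$-span of $HC_+(\AA)$ is stable under $h^2$. By Proposition \ref{prop top} it has a basis with leading terms $th^{2k}$, whose degrees in $h$ are $0,2,4,\dots$. It is therefore $\Bbbk(t)[h^2]$. This completes the proof of Theorem \ref{thm rank1}.\qed

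\section{The Image of the Harish-Chandra Morphism}

We now prove Theorem \ref{thm B}. Assume $P\neq0$, and let $P_{sing}$ be the product of the $P_\beta$ over the positive singular roots. Then $P\doteq\operatorname{top}(b_C)P_{sing}$.

\begin{lemma}\label{lem inv}
The polynomial $P_{sing}$ and the functions $F_\gamma$ are $W$-invariant.
\end{lemma}
\begin{proof}
For singular $\beta$, normalize $P_\beta$ by $P_\beta(\beta)=1$; then $wP_\beta=P_{w\beta}$. Given an even root $\alpha$, choose a chamber with wall $\alpha$. The reflection in $\alpha$ permutes the positive roots outside $\mathbb{Q}\alpha$. A singular root in $\mathbb{Q}\alpha$ has type (X), and its Pfaffian is invariant. So $P_{sing}$ is invariant.

By \eqref{eq W} and Lemma \ref{lem wall}, each $w\in W$ multiplies $F_{vz}$ by a scalar. The leading term of $F_{vz}$ is a multiple of $P_{sing}\ol z$, so that scalar is $1$.
\end{proof}

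\begin{prop}\label{prop poly}
Each $F_\gamma$ is a polynomial.
\end{prop}
\begin{proof}
Let $\pi$ be an irreducible polynomial. Lemma \ref{lem wall}(ii) shows:
\begin{itemize}
\item[$(\dagger)$] if the roots $\beta$ with $\pi\mid b_\beta$ lie on one rational line, then $F_\gamma$ has no pole along $\pi$.
\end{itemize}
By Lemma \ref{lem coprime}, applied to leading terms, this covers every $\pi$ which divides $b_\beta$ for some regular $\beta$.

We may therefore assume that $\pi$ divides $b_\beta$ only for isotropic $\beta$. For each such root $\pi\in S(\ker\beta)$. Let $\l$ be the Levi subalgebra whose roots are all the $\beta$ with $\pi\in S(\ker\beta)$. The factors of $b_C$ not coming from $\l$ are prime to $\pi$. By \eqref{eq levi} and Lemma \ref{lem red} we may replace $\g$ by $\l^\circ$. So we may assume that $\g$ is reduced, $\z\sub\a$, and $\pi\in S(\z)$.

Let $t_1,\dots,t_k\in\z$ be the Pfaffians of the components of type (Y). By Lemma \ref{lem comp}, the full power of $\pi$ in $b_C$ divides $P_Vt_1\cdots t_k$. It is enough to show that this product divides $HC_C(\gamma)$.

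Choose a $\theta$-stable ideal complementary to $\z$ in $\g_\ev$. Form $\tilde\g$ by giving $V$ and each component its own copy of $\z$, in which the $\z$-part of its odd bracket takes values. This is a Lie superalgebra, since a $\g_\ev$-invariant symmetric form on $\g_\od$ is a cocycle. Adding the copies exhibits $\g$ as a central quotient of $\tilde\g$.

For $\tilde\g$ the polynomials $P_V,t_1,\dots,t_k$ are pairwise coprime. Each divides every Harish-Chandra image: $P_V$ by Lemma \ref{lem cliff}, and $t_i$ by $(\dagger)$. So their product does, and this divisibility passes to the quotient $\g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
By Lemma \ref{lem wall}, Lemma \ref{lem inv} and Proposition \ref{prop poly}, every $F_\gamma$ lies in $Q$.

Conversely, let $0\ne F\in S(\a)^W$. Suppose that for each singular $\beta$ the polynomial $p=b_{C'}F$ satisfies $(*_\beta)$, for one chamber $C'$ with wall $\beta$. We claim that $P_{sing}$ divides $\operatorname{top}(F)$. By Lemma \ref{lem coprime}, $\operatorname{top}(b_{C'})$ is prime to $P_\beta$.

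Suppose $\beta$ has type (S), with $P_\beta\doteq h^n$. Write $p=\sum p_j(h)y_j$, where the $y_j$ are the monomials in a basis of $\ker\beta$. Then $p_j(r)=\tau^rp_j(-r)$ for $1\le r\le n$. These equations define a subspace of codimension $n$ in $\Bbbk[h]$. By Section \ref{sec S} and Proposition \ref{prop top}, that subspace contains polynomials of every degree at least $n$. So it contains no nonzero polynomial of smaller degree. Thus $h^n$ divides $\operatorname{top}(p)$, and hence $\operatorname{top}(F)$.

Suppose $\beta$ has type (X), and let $\tau$ be an eigenvalue of $\sigma$ on $(\g_\beta)_\od$. The polynomial $p(\lambda+\beta)-\tau p(\lambda-\beta)$ vanishes on the cone where $\lambda\circ\omega_\beta$ degenerates on the $\tau$-eigenspace. So does its leading term $(1-\tau)\operatorname{top}(p)$. Hence every irreducible factor of $P_\beta$ divides $\operatorname{top}(F)$. The polynomial $P_\beta\doteq h^2-t_+t_-$ is either squarefree or the square of a coroot.

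A $W$-invariant polynomial divisible by a coroot is divisible by its square. This settles the last case. It also settles the pairs with $P_\beta P_{\beta'}\doteq(\alpha^\vee)^2$, which by Lemma \ref{lem coprime} account for all common factors among the singular $P_\beta$. The claim follows.

By Lemma \ref{lem inv}, $\operatorname{top}(F)/P_{sing}$ is $W$-invariant, so it is the symbol of some $z\in\ZZ_0$. By Proposition \ref{prop top}, subtracting a multiple of $F_{vz}$ lowers the degree of $F$, and it preserves our hypotheses on $F$. Induction on the degree gives $b_CF\in HC_C(\AA)$.
\end{proof}

\end{document}
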